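\documentclass[oneside,reqno]{amsart}
\usepackage[lmargin=30mm,rmargin=30mm,bmargin=25mm,tmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\1{\mathbf{1}}
\newcommand\D{\mathrm{d}}
\newcommand\var{\mathrm{Var}}
\newcommand\cov{\mathrm{Cov}}
\newcommand\HR{\mathcal{R}}
\newcommand\CD{\mathscr{C}}
\newcommand\mW{\mathcal{W}}
\newcommand\mA{\mathcal{A}}
\newcommand\eps{\varepsilon}

\title[Elementary bounds for functionals of Gaussian processes]{An elementary proof of Berry--Esseen bounds for high-dimensional functionals of Gaussian processes}
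\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Berry--Esseen bounds of Basse-O'Connor and Kramer-Bang for vector-valued non-linear functionals of a stationary Gaussian sequence, in the hyper-rectangle distance $d_\HR$, the convex distance $d_\CD$ and the $1$-Wasserstein distance $d_\mW$. The inputs are Gaussian integration by parts, the Poincar\'e inequality and the fourth moment bound for Hermite polynomials. No Malliavin calculus, maximal inequality or earlier normal approximation theorem is used. The explicit dimensional factors improve to $\log^2 d$, $d\log d$ and $d$, and the logarithmic loss in the sample size under $d_\HR$ disappears. We also show that the original bounds for $d_\HR$ and $d_\CD$ need a normalisation of the variances, without which they are false.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

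A central limit theorem can be used at a given sample size only if its error is under control. For vector-valued time series, one wants to know how this error depends on the number of observations, on their correlations and on the dimension. We study this question for
\begin{equation}\label{eq:S}
\bm S_n\coloneqq\frac1{\sqrt n}\sum_{k=1}^n\Phi(G_k),\qquad \Phi=(\varphi_1,\dots,\varphi_d):\R\to\R^d,
\end{equation}
where $(G_k)_{k\in\N}$ is a centred stationary Gaussian sequence with $\E[G_kG_l]=\rho(k-l)$ and $\rho(0)=1$. The error is measured by
\begin{gather*}
d_\HR(\bm X,\bm Y)\coloneqq\sup_{A\in\HR}|\p(\bm X\in A)-\p(\bm Y\in A)|,\qquad
d_\CD(\bm X,\bm Y)\coloneqq\sup_{A\in\CD}|\p(\bm X\in A)-\p(\bm Y\in A)|,\\
d_\mW(\bm X,\bm Y)\coloneqq\sup_{h\text{ $1$-Lipschitz}}|\E[h(\bm X)]-\E[h(\bm Y)]|.
\end{gather*}
Here $\HR$ consists of the products of $d$ open intervals, possibly empty or unbounded, and $\CD$ of the convex Borel sets. In particular, $d_\HR\le d_\CD$.

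\subsection{Non-linear functionals in high dimension}
For fixed $d$, the asymptotic normality of \eqref{eq:S} goes back to Breuer and Major~\cite{BM}. Basse-O'Connor and Kramer-Bang~\cite[Thm~2.1]{BK} gave bounds in all three distances that are explicit in $n$, $\rho$ and $d$, assuming that the Hermite coefficients of $\Phi$ decay fast enough. Their proof combines three theorems from Stein's method with Malliavin calculus, maximal inequalities on Wiener chaos, Gebelein's inequality and the asymptotic analysis of a double series. We show that all of these tools can be dispensed with, and that the bounds improve as a result.

\subsection{Preliminaries}
We write $|\cdot|$ for the Euclidean norm, $\|X\|_p=\E[|X|^p]^{1/p}$ and $\log_+(x)=|\log x|\vee1$. For a covariance matrix $\bm\Sigma$, the smallest eigenvalue, the largest eigenvalue and the smallest diagonal entry are $\sigma_*^2(\bm\Sigma)$, $\sigma_\dag^2(\bm\Sigma)$ and $\underline\sigma^2(\bm\Sigma)$. The letter $C$ stands for absolute constants and $C_{\bm\theta}$ for constants that depend on $\bm\theta$ alone.

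The Hermite polynomials are given by $H_0=1$ and $H_q(x)=xH_{q-1}(x)-H_{q-1}'(x)$, and they satisfy $H_q'=qH_{q-1}$. Throughout, each $\varphi_i$ is square-integrable under the standard Gaussian measure and has Hermite rank at least $2$, so that $\varphi_i=\sum_{q\ge2}a_{i,q}H_q$. We let $\bm\Sigma_n$ and $\bm\Lambda_n$ be the covariance and correlation matrices of $\bm S_n$, take $\bm Z_n\sim\mathcal N_d(\bm0,\bm\Sigma_n)$, and put
\[
R_n\coloneqq\sum_{|k|<n}|\rho(k)|,\qquad \eps_n\coloneqq\frac{R_n^{3/2}}{\sqrt n}.
\]
In \cite{BK}, $R_n$ is written $\|\rho_n\|_{\ell^1(\mathbb Z)}$. For comparison with that paper we also need
\[
\psi_{\beta,\kappa}(d)\coloneqq\log_+^{1/(2\beta)}(d)\,e^{r\log_+^{1/(2\beta)}(d)},\qquad
r\coloneqq2^{1+1/(2\beta)}\beta\,e^{1/(2e)+(\kappa+\log(24)/2+5/(4e))/\beta},
\]
although we only use that $r>0$.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
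Let $n,d\in\N$, let $\bm S_n$ be given by \eqref{eq:S}, and suppose that $\bm\Sigma_n$ is invertible. Let $\bm\theta=(\beta,\kappa,c)\in[1/2,1]\times\R\times(0,\infty)$, with $\kappa<-\log(3)/2$ if $\beta=1/2$, and suppose that
\begin{equation}\label{eq:decay}
|a_{i,q}|\le c\,e^{\kappa q}(q!)^{-\beta},\qquad q\ge2,\quad 1\le i\le d.
\end{equation}
Then
\begin{gather*}
d_\HR(\bm S_n,\bm Z_n)\le C_{\bm\theta}\log_+^2(d)\frac{\eps_n}{\sigma_*^2(\bm\Sigma_n)},\qquad
d_\CD(\bm S_n,\bm Z_n)\le C_{\bm\theta}\,d\log_+(d)\frac{\eps_n}{\sigma_*^2(\bm\Sigma_n)},\\
d_\mW(\bm S_n,\bm Z_n)\le C_{\bm\theta}\,d\,\frac{\eps_n}{\sigma_*(\bm\Sigma_n)}.
\end{gather*}
\end{theorem}

Weakening these inequalities puts them in the form used in \cite[Thm~2.1]{BK}.

\begin{corollary}\label{cor:BK}
Write $\sigma_*^2=\sigma_*^2(\bm\Lambda_n)$ and $\underline\sigma^2=\underline\sigma^2(\bm\Sigma_n)$. Under the assumptions of Theorem~\ref{thm:main},
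\begin{align}
d_\HR(\bm S_n,\bm Z_n)&\le\frac{C_{\bm\theta}}{\underline\sigma^2}\,\psi_{\beta,\kappa}(d)\,\eps_n\log_+(\eps_n)\frac{\log_+(\sigma_*^2)}{\sigma_*^2},\label{eq:BKR}\\
d_\CD(\bm S_n,\bm Z_n)&\le\frac{C_{\bm\theta}}{\underline\sigma^2}\,d^{65/24}\frac{\eps_n}{(\sigma_*^2)^{3/2}},\label{eq:BKC}\\
d_\mW(\bm S_n,\bm Z_n)&\le C_{\bm\theta}\,d^{3/2}\eps_n\frac{\sigma_\dag(\bm\Sigma_n)}{\sigma_*^2(\bm\Sigma_n)}.\label{eq:BKW}
\end{align}
If \eqref{eq:decay} is assumed for the standardised functions $\varphi_i/\sqrt{(\bm\Sigma_n)_{i,i}}$ instead of the $\varphi_i$, then \eqref{eq:BKR} and \eqref{eq:BKC} hold without the factor $1/\underline\sigma^2$.
\end{corollary}

\begin{remark}
(a) For $\beta=1/2$, the bound on $d_\HR$ in \cite{BK} requires $\kappa<-2.709\ldots$ and contains a power of $d$. In Theorem~\ref{thm:main}, the condition $\kappa<-\log(3)/2=-0.549\ldots$ suffices, and the explicit dimensional factor does not depend on $\bm\theta$.

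(b) Here, as in \cite{BK}, the dimension also enters through the smallest eigenvalue. Testing $\bm\Sigma_n$ on a unit vector orthogonal to $(a_{i,q})_{i\le d}$ for $q=2,\dots,d$ gives $\sigma_*^2(\bm\Sigma_n)\le c^2dR_n\sum_{q>d}e^{2\kappa q}(q!)^{1-2\beta}$. For fixed $\bm\theta$ and bounded $R_n$, this decays at least exponentially in $d$.
\end{remark}

\subsection{Necessity of a Normalisation}
The statement printed in \cite[Thm~2.1]{BK} consists of \eqref{eq:BKR}--\eqref{eq:BKW} with neither the factor $1/\underline\sigma^2$ nor the standardisation. Read literally, its first two bounds are false. Multiplying $\Phi$ by a small constant changes neither $d_\HR$, $d_\CD$ nor $\bm\Lambda_n$, but it makes any polynomial satisfy \eqref{eq:decay}.

\begin{proposition}\label{prop:counter}
Let $d=1$ and let the $G_k$ be independent, so that $\eps_n=n^{-1/2}$ and $\bm\Lambda_n=1$. For every $\bm\theta$ and every $n$, there is a non-zero polynomial $\Phi$ of Hermite rank at least $2$ that satisfies \eqref{eq:decay} and has $d_\CD(\bm S_n,\bm Z_n)\ge d_\HR(\bm S_n,\bm Z_n)\ge1/3$.
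\end{proposition}

The normalisation is lost in the last step of the proofs of \cite[Thms~5.1 \&~5.2]{BK}, where the coordinates are rescaled but $\bm\theta$ is not. Apart from this correction, Corollary~\ref{cor:BK} contains the whole of \cite[Thm~2.1]{BK}. It gives the Wasserstein bound exactly as printed, and the other two exactly as printed whenever the coordinates of $\bm S_n$ have variance at least $1$.

\subsection{Methodology and Structure}
The proof has two steps. The first, Proposition~\ref{prop:kernel}, replaces the estimates of \cite[Sec.~5]{BK}. The vector $\bm S_n$ has a Stein matrix of the form
\[
M_{i,j}=\sum_{p,q\ge2}a_{i,p}a_{j,q}T_{p,q},
\]
in which \emph{the random variables $T_{p,q}$ do not depend on $(i,j)$}. A maximum over $(i,j)$ therefore acts only on deterministic coefficients, and the triangle inequality bounds it with no loss in $d$. In \cite{BK}, this maximum is treated as one over $d^2$ unrelated chaos variables. That is the origin of $\psi_{\beta,\kappa}$ and of most of the technical work there.

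The second step, Theorem~\ref{thm:stein}, passes from the Stein matrix to the three distances. At this point \cite{BK} quotes a separate theorem for each distance. We prove what is needed directly, from one interpolation formula. The smoothing scale enters only through a logarithm, so a one-dimensional anti-concentration argument is enough and no bound on Gaussian perimeters is required.

Section~\ref{sec:lit} describes the origin of the ideas we use. Section~\ref{sec:proof} carries out the two steps, and Section~\ref{sec:deduce} deduces the results stated above.

\section{Related Literature}\label{sec:lit}

\subsection{Rates in the Breuer--Major Theorem}
Besides \cite{BK}, the closest work is that of Nourdin, Peccati and Yang~\cite{NPY19,NPY22}, who obtain the rate $\eps_n$ from Gebelein's inequality. Our Stein matrix comes from lowering the index in the Hermite expansion, as in \cite{NZ,NPY22}. Estimating the variance of such a quantity by the Poincar\'e inequality is the idea behind the second order Poincar\'e inequalities of Chatterjee~\cite{Ch} and of Nourdin, Peccati and Reinert~\cite{NPRei}. See Nualart and Zhou~\cite{NZ} for the Breuer--Major setting.

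\subsection{Multivariate Normal Approximation}
The three theorems quoted in \cite{BK} are due to Fang and Koike~\cite[Thm~1.1]{FK} for $d_\HR$, to Nourdin, Peccati and Yang~\cite[Thm~1.2]{NPY22} for $d_\CD$, and to Nourdin, Peccati and R\'eveillac~\cite{NPRev} for $d_\mW$. Theorem~\ref{thm:stein} is a variant of these results, and its proof follows the scheme of smoothing and Gaussian interpolation used by G\"otze~\cite{Go}. The device of bounding the mean square of a Hessian in terms of the unknown distance comes from Schulte and Yukich~\cite{SY} and from \cite{NPY22}, where it is used for convex sets. We apply it to rectangles as well. Compared with \cite[Thm~1.1]{FK}, this removes the logarithm of the discrepancy, at the price of a second moment and one more factor $\log d$. Lemma~\ref{lem:hess}(ii) is a known estimate, see \cite{Be,AHT} and \cite[Lem.~2.2]{FK}, for which we include a short proof. For recent sharp bounds over rectangles with independent summands, see \cite{AL,CCKK}.

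\section{Proof of Main Result \& Stein Matrices}\label{sec:proof}

\subsection{Gaussian Tools and Stein Matrices}
We use three textbook facts, for which we refer to \cite{NP}. Let $\bm X$ be a centred Gaussian vector with covariance matrix $\bm\Gamma$, possibly singular. Let $g$ be a $C^1$ function whose gradient grows at most polynomially. Gaussian integration by parts and the Poincar\'e inequality state that
\begin{align}
\E[X_kg(\bm X)]&=\sum_l\bm\Gamma_{k,l}\,\E[\partial_lg(\bm X)],\label{eq:ibp}\\
\var(g(\bm X))&\le\sigma_\dag^2(\bm\Gamma)\,\E[|\nabla g(\bm X)|^2].\label{eq:poincare}
\end{align}
By approximation, $\var(g(\bm X))\le\sigma_\dag^2(\bm\Gamma)$ for every $1$-Lipschitz $g$. The third fact is the hypercontractive bound \cite[Cor.~2.8.14]{NP}
\begin{equation}\label{eq:hyper}
\|H_q(G_1)\|_4\le m_q\coloneqq3^{q/2}\sqrt{q!},\qquad q\ge0.
\end{equation}

Let $\bm F$ be a centred random vector in $\R^d$ with covariance matrix $\bm\Sigma$. A square-integrable random matrix $\bm M$ on the same probability space is a \emph{Stein matrix} for $\bm F$ if
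\begin{equation}\label{eq:stein}
\E[F_if(\bm F)]=\sum_{j=1}^d\E[M_{i,j}\,\partial_jf(\bm F)],\qquad 1\le i\le d,
\end{equation}
for every $f\in C^1(\R^d)$ with bounded gradient. The choice $f(\bm x)=x_j$ shows that $\E[\bm M]=\bm\Sigma$. We define the discrepancy of $\bm M$ as
\[
\Delta\coloneqq\Big\|\max_{1\le i,j\le d}|M_{i,j}-\bm\Sigma_{i,j}|\Big\|_2 .
\]

\subsection{General Results}
Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{proposition}\label{prop:kernel}
Let $b_q\coloneqq\max_i|a_{i,q}|$ and suppose that $B\coloneqq\sum_{q\ge2}q\,m_qb_q<\infty$. Then $\bm S_n$ has a Stein matrix with $\Delta\le2B^2\eps_n$.
\end{proposition}

\begin{theorem}\label{thm:stein}
Let $\bm F$ have an invertible covariance matrix $\bm\Sigma$ and a Stein matrix with discrepancy $\Delta$, and let $\bm Z\sim\mathcal N_d(\bm0,\bm\Sigma)$. Then
\[
d_\HR(\bm F,\bm Z)\le\frac{C\log_+^2(d)\,\Delta}{\sigma_*^2(\bm\Sigma)},\qquad
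d_\CD(\bm F,\bm Z)\le\frac{Cd\log_+(d)\,\Delta}{\sigma_*^2(\bm\Sigma)},\qquad
d_\mW(\bm F,\bm Z)\le\frac{2d\,\Delta}{\sigma_*(\bm\Sigma)}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
For $p,q\ge2$, set
\[
T_{p,q}\coloneqq\frac qn\sum_{k,l=1}^n\rho(k-l)H_{p-1}(G_k)H_{q-1}(G_l),\qquad
M_{i,j}\coloneqq\sum_{p,q\ge2}a_{i,p}a_{j,q}T_{p,q}.
\]
By \eqref{eq:hyper}, both $H_{q-1}(G_k)$ and $H_{q-1}'(G_k)=(q-1)H_{q-2}(G_k)$ have $L^4$-norm at most $m_q$. Hence $\|T_{p,q}\|_2\le qR_nm_pm_q$, and the series for $M_{i,j}$ converges in $L^2$.

Suppose first that $\Phi$ is a polynomial. The recursion for $H_p$, followed by \eqref{eq:ibp}, gives
\[
\E[H_p(G_k)f(\bm S_n)]=\frac1{\sqrt n}\sum_{l=1}^n\sum_{j=1}^d\rho(k-l)\,\E\big[H_{p-1}(G_k)\varphi_j'(G_l)\,\partial_jf(\bm S_n)\big].
\]
Insert $\varphi_j'=\sum_qq\,a_{j,q}H_{q-1}$, multiply by $a_{i,p}/\sqrt n$ and sum over $k$ and $p$ to obtain \eqref{eq:stein}. For general $\Phi$, truncate the Hermite series. The truncated versions of $\bm S_n$ and $\bm M$ converge in $L^2$, and $\nabla f$ is bounded and continuous, so \eqref{eq:stein} passes to the limit.

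As a polynomial in $(G_1,\dots,G_n)$, the variable $T_{p,q}$ has partial derivatives
\[
\partial_kT_{p,q}=\frac qn\sum_{l=1}^n\rho(k-l)\big(H_{p-1}'(G_k)H_{q-1}(G_l)+H_{p-1}(G_l)H_{q-1}'(G_k)\big),
\]
so $\|\partial_kT_{p,q}\|_2\le2qm_pm_qR_n/n$. The absolute row sums of $(\rho(k-l))_{k,l\le n}$, and therefore its eigenvalues, are at most $R_n$. Thus \eqref{eq:poincare} yields
\[
\var(T_{p,q})\le R_n\cdot n\cdot(2qm_pm_qR_n/n)^2=(2qm_pm_q\eps_n)^2 .
\]
Finally, $\max_{i,j}|M_{i,j}-\E[M_{i,j}]|\le\sum_{p,q}b_pb_q|T_{p,q}-\E[T_{p,q}]|$. Taking $L^2$-norms gives $\Delta\le2B^2\eps_n$.
\end{proof}

The proof of Theorem~\ref{thm:stein} needs two lemmas, which are proved at the end of the section. Let $\bm N,\bm N'\sim\mathcal N_d(\bm0,\bm I_d)$ be independent of each other and of all other variables. For $v>0$ and a function $h$ that is Lipschitz, or bounded and measurable, put
\[
h_v(\bm x)\coloneqq\E[h(\bm x+\sqrt v\bm N)],\qquad Q_vh(\bm x)\coloneqq v\sum_{i,j=1}^d|\partial_{ij}h_v(\bm x)|.
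\]
The function $h_v$ is smooth, and all its derivatives of positive order are bounded.

\begin{lemma}\label{lem:hess}
For all $\bm x\in\R^d$ and $v>0$, the following hold.

\noindent\textup{(i)} $Q_vh(\bm x)^2\le2d^2\,\var(h(\bm x+\sqrt v\bm N))$.

\noindent\textup{(ii)} If $h=\1_A$ with $A\in\HR$, then $Q_vh(\bm x)\le C\log_+(d)$.
\end{lemma}

From now on, $\mA$ is either $\HR$ or the class of compact convex sets. The latter class suffices to compute $d_\CD$, by inner regularity and because a compact set has a compact convex hull. Both classes are closed under translations, dilations and finite intersections, and under the operations
\[
A^u\coloneqq A+[-u,u]^d,\qquad A^{-u}\coloneqq\{\bm x:\bm x+[-u,u]^d\subset A\},\qquad u>0.
\]

\begin{lemma}\label{lem:smooth}
Let $\bm Z$ be a Gaussian vector in $\R^d$ with $\sigma_*^2(\cov(\bm Z))\ge1$.

\noindent\textup{(i)} For $A\in\mA$ and $u>0$, both $\p(\bm Z\in A^u\setminus A)$ and $\p(\bm Z\in A\setminus A^{-u})$ are at most $du$.

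\noindent\textup{(ii)} For any random vector $\bm F$ and $s\ge0$, let
\[
\delta_s\coloneqq\sup_{A\in\mA}|\p(\bm F+\sqrt s\bm N\in A)-\p(\bm Z+\sqrt s\bm N\in A)|.
\]
Then $\delta_0\le\delta_s+4ds^{1/3}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
The claims are invariant under the scaling $(\bm F,\bm Z,\bm M)\mapsto(a\bm F,a\bm Z,a^2\bm M)$ with $a>0$, so we assume that $\sigma_*^2(\bm\Sigma)=2$. Take $\bm Z$ and $\bm Z'\sim\mathcal N_d(\bm0,\bm\Sigma-\bm I_d)$ independent of each other and of $(\bm F,\bm M)$. For $t\in[0,1]$, set
\[
\bm W_t\coloneqq\sqrt{1-t}\,\bm F+\sqrt t\,\bm Z,\qquad \bm Y_t\coloneqq\sqrt{1-t}\,\bm F+\sqrt t\,\bm Z'.
\]
Let $s>0$ and $0<t<1$. Applying \eqref{eq:ibp} to $\bm Z$ and \eqref{eq:stein} to $\bm F$, we find
\[
\frac{\D}{\D t}\E[h_s(\bm W_t)]=\frac12\sum_{i,j}\E\big[(\bm\Sigma_{i,j}-M_{i,j})\,\partial_{ij}h_s(\bm W_t)\big]
=\frac12\sum_{i,j}\E\big[(\bm\Sigma_{i,j}-M_{i,j})\,\partial_{ij}h_{s+t}(\bm Y_t)\big],
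\]
where the second equality holds because $\bm Z$ has the law of $\bm Z'+\bm N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:interp}
|\E[h_s(\bm F)]-\E[h_s(\bm Z)]|\le\frac\Delta2\int_0^1\|Q_{s+t}h(\bm Y_t)\|_2\,\frac{\D t}{s+t}.
\end{equation}

\textbf{The bound for $d_\mW$.} If $h$ is $1$-Lipschitz, then Lemma~\ref{lem:hess}(i) and the Poincar\'e inequality give $Q_vh\le d\sqrt{2v}$. The right-hand side of \eqref{eq:interp} is then at most $\sqrt2\,d\Delta$. Let $s\to0$.

\textbf{The bounds for $d_\HR$ and $d_\CD$.} We must estimate $\delta_0$, which we may assume to be positive. Choose $s\coloneqq(\delta_0/(8d))^3\le1$, so that $\delta_0\le2\delta_s$ by Lemma~\ref{lem:smooth}(ii). Let $h=\1_A$ with $A\in\mA$, fix $0<t<1$, and write $v=s+t\le2$. We bound $\|Q_vh(\bm Y_t)\|_2$ in two ways.

First, Lemma~\ref{lem:hess} gives $Q_vh\le K$, where $K=C\log_+(d)$ for rectangles and $K=d$ for convex sets.

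Second, $\var(h(\bm x+\sqrt v\bm N))=h_v(\bm x)(1-h_v(\bm x))$, so Lemma~\ref{lem:hess}(i) gives
\[
\|Q_vh(\bm Y_t)\|_2^2\le2d^2\,\p(E),\qquad E\coloneqq\{\bm Y_t+\sqrt v\bm N\in A,\ \bm Y_t+\sqrt v\bm N'\notin A\}.
\]
Given $(\bm Z',\bm N,\bm N')$, the event $E$ has the form $\{\bm F\in A_1\}\setminus\{\bm F\in A_1\cap A_2\}$ with $A_1,A_2\in\mA$. Replacing $\bm F$ by $\bm Z$ therefore changes $\p(E)$ by at most $2\delta_0$. It also turns $\bm Y_t$ into a Gaussian vector $\bm Y$ with covariance matrix $\bm\Sigma-t\bm I_d$, whose eigenvalues are at least $1$. The new event forces $\bm Y+\sqrt v\bm N'\in A^u\setminus A$ with $u=\sqrt v\,|\bm N-\bm N'|$. Using Lemma~\ref{lem:smooth}(i) conditionally on $(\bm N,\bm N')$, and then $\delta_0=8ds^{1/3}\le8dv^{1/3}$ and $v\le2$, we get
\[
\p(E)\le2\delta_0+d\sqrt{2dv}\le18d^2v^{1/3}.
\]
Hence $\|Q_vh(\bm Y_t)\|_2\le6d^2v^{1/6}$.

In \eqref{eq:interp}, use the second bound for $v\le d^{-12}$ and the first for $v>d^{-12}$. Taking the supremum over $A$ gives
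\[
\delta_0\le2\delta_s\le\Delta\bigg(\int_0^{d^{-12}}6d^2v^{-5/6}\,\D v+\int_{d^{-12}}^2\frac Kv\,\D v\bigg)=\Delta\big(36+K\log(2d^{12})\big).\qedhere
\]
\end{proof}

\subsubsection{Proofs of Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:hess}]
Differentiating the Gaussian density gives
\begin{equation}\label{eq:hess}
v\,\partial_{ij}h_v(\bm x)=\E\big[h(\bm x+\sqrt v\bm N)(N_iN_j-\1_{\{i=j\}})\big].
\end{equation}

Part (i). Let $\bm U$ be the symmetric matrix of the signs of the numbers \eqref{eq:hess}. Then $Q_vh(\bm x)$ is the covariance of $h(\bm x+\sqrt v\bm N)$ and $\bm N^\top\bm U\bm N$. The latter variable has variance $2\sum_{i,j}U_{i,j}^2\le2d^2$, and the Cauchy--Schwarz inequality gives the claim.

Part (ii). There are intervals $I_k$ such that $h(\bm x+\sqrt v\bm N)=\prod_k\1_{\{N_k\in I_k\}}$. Put $p_k=\p(N_k\notin I_k)$, $P=\sum_kp_k$ and $u=2\sqrt{\log(3d)}$. Then
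\[
\E[N_1^2\1_{\{|N_1|>u\}}]\le e^{-u^2/4}\,\E[N_1^2e^{N_1^2/4}]=\frac{2^{3/2}}{3d}\le\frac1d .
\]
For $\ell\in\{1,2\}$, the variable $H_\ell(N_k)$ is centred and $|H_\ell(y)|\le u^\ell+y^2\1_{\{|y|>u\}}$. Hence
\[
\big|\E[H_\ell(N_k)\1_{\{N_k\in I_k\}}]\big|=\big|\E[H_\ell(N_k)\1_{\{N_k\notin I_k\}}]\big|\le u^\ell(p_k+1/d).
\]
The expectation in \eqref{eq:hess} factorises over the coordinates. Those outside $\{i,j\}$ contribute $\prod_{k\notin\{i,j\}}(1-p_k)\le e^{2-P}$. The remaining ones contribute two factors with $\ell=1$ if $i\ne j$, and one factor with $\ell=2$ if $i=j$. Summing over $i$ and $j$,
\[
Q_vh(\bm x)\le u^2e^{2-P}\big((P+1)^2+(P+1)\big)\le Cu^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Part (i). The cube $[-u,u]^d$ is a sum of $d$ segments parallel to the axes. We can therefore pass from $A$ to $A^u$, or to $A^{-u}$, through convex sets in $d$ steps, enlarging or shrinking in one direction at a time. A line parallel to the $i$th axis meets a convex set in an interval, and the $i$th step changes this interval by a set of length at most $2u$. Given the other coordinates, $Z_i$ is Gaussian with variance $1/(\cov(\bm Z)^{-1})_{i,i}\ge1$, so its conditional density is at most $1/2$. Each step thus changes the probability by at most $u$.

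Part (ii). Let $s>0$ and $u=s^{1/3}$. Chebyshev's inequality gives $\p(\sqrt s\bm N\notin[-u,u]^d)\le ds/u^2=du$. Hence, for $A\in\mA$,
\begin{align*}
\p(\bm F\in A)&\le\p(\bm F+\sqrt s\bm N\in A^u)+du\le\p(\bm Z+\sqrt s\bm N\in A^u)+\delta_s+du\\
&\le\p(\bm Z\in A^{2u})+\delta_s+2du\le\p(\bm Z\in A)+\delta_s+4du,
\end{align*}
by part (i). The same chain with $A^{-u}$ and $A^{-2u}$ gives $\p(\bm F\in A)\ge\p(\bm Z\in A)-\delta_s-4du$.
\end{proof}

\section{Proofs of the Results from Section~\ref{sec:main}}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:decay}, we have $B\le c\sum_{q\ge2}q(\sqrt3\,e^\kappa)^q(q!)^{1/2-\beta}$. This series depends only on $\bm\theta$. It converges if $\beta>1/2$, and also if $\beta=1/2$ and $\sqrt3\,e^\kappa<1$. Proposition~\ref{prop:kernel} gives $\Delta\le C_{\bm\theta}\eps_n$, and Theorem~\ref{thm:stein} gives the three bounds.
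\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BK}]
Write $\bm\Sigma_n=\bm D\bm\Lambda_n\bm D$, where $\bm D$ is the diagonal matrix of standard deviations. This shows that $\sigma_*^2(\bm\Sigma_n)\ge\underline\sigma^2\sigma_*^2(\bm\Lambda_n)$. Now apply Theorem~\ref{thm:main}. For \eqref{eq:BKR}, use $\log_+\ge1$ and
\[
\psi_{\beta,\kappa}(d)\ge e^{r\log_+^{1/2}(d)}\ge r^4\log_+^2(d)/24 .
\]
For \eqref{eq:BKC}, use $d\log_+(d)\le d^{65/24}$ and $\sigma_*^2(\bm\Lambda_n)\le1$. For \eqref{eq:BKW}, use $\sigma_*(\bm\Sigma_n)\le\sigma_\dag(\bm\Sigma_n)$. For the last assertion, apply \eqref{eq:BKR} and \eqref{eq:BKC} to $\bm D^{-1}\Phi$. This substitution preserves $d_\HR$, $d_\CD$ and $\bm\Lambda_n$, and it makes $\underline\sigma^2=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Fix $n$. Choose an even function $g$ supported in $[-1/(2n),1/(2n)]$ with $\E[g(G_1)]=0$ and $\E[g(G_1)^2]=1$. Then $g$ has Hermite rank at least $2$, and $n^{-1/2}\sum_{k\le n}g(G_k)$ vanishes with probability at least $1/2$. Let $g_m$ be the $m$th partial sum of the Hermite series of $g$. Write $S^{(m)}$ and $Z^{(m)}$ for $\bm S_n$ and $\bm Z_n$ when $\Phi=g_m$. Since $g_m\to g$ in $L^2$, every $u>0$ satisfies
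\[
\liminf_{m\to\infty}\p(|S^{(m)}|<u)\ge\frac12,\qquad \lim_{m\to\infty}\p(|Z^{(m)}|<u)=\p(|G_1|<u)\le u .
\]
Thus $d_\HR(S^{(m)},Z^{(m)})\ge1/3$ for some $m$. A small positive multiple of the polynomial $g_m$ satisfies \eqref{eq:decay} and gives the same distance.
\end{proof}

\end{document}
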